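\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\DeclareMathOperator{\expl}{expl}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{CFR$^+$ and Alternating Updates in Large Random Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CFR$^+$ is usually much faster than its $O(1/\sqrt t)$ guarantee, and its current strategy often converges without averaging. We prove both effects in $n\times n$ Gaussian matrix games. For $t\le n^{1/3}/\log n$, with constants independent of $n$, the stored regrets stay bounded, the current strategy is within $O(1/t)$ of the equilibrium, and the weighted average has exploitability $O(1/t^2)$. The result is unconditional if a vanishing fraction of dominated actions is added to the game, or if regrets start at a small positive value. With neither, it needs one hypothesis about a bounded number of initial iterations.
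\end{abstract}

\section{Introduction}

CFR$^+$~\cite{tammelin} changes CFR~\cite{zinkevich} in three ways: it truncates regrets at zero, alternates the players' updates, and weights later strategies more heavily. These changes made it possible to essentially solve heads-up limit Texas Hold'em~\cite{bowling}. Tammelin reported that even the current strategy approaches an equilibrium, although it seems to do so slowly in small games.

Burch, Moravcik, and Schmid~\cite{burch} proved an $O(1/\sqrt t)$ exploitability bound for CFR$^+$. They showed that an update never hurts the player who makes it, and suggested that this improvement helps to explain the speed of alternating updates. Li and Huang~\cite{li} recently described that speed as still largely unexplained.

Later work obtains $O(1/t)$ rates for different update rules. These include predictive and extragradient forms of regret-matching$^+$~\cite{farina23,zhang,sullins,nguyen} and alternating projected gradient steps~\cite{nan}. For CFR$^+$ itself, experiments on very small games show an average that converges more slowly than $1/t$~\cite{farina19} and a current strategy that does not converge~\cite{cai}. This suggests looking at large, typical games. Existing average-case and smoothed analyses treat unconstrained games~\cite{domingo}, or methods whose iterates already converge in the worst case~\cite{anagnostides}.

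We analyse CFR$^+$ on large random matrix games. Theorem~\ref{thm:main} shows that, over a horizon polynomial in the size of the game, regrets are bounded, the current strategy converges at rate $1/t$, and the output converges at rate $1/t^2$. The constants do not depend on the number of actions. To our knowledge, these are the first rates better than $1/\sqrt t$ for the CFR$^+$ update on a class of large games with mixed equilibria. The rate for the output is also faster than the $1/t$ guarantee of the predictive methods.

The mechanism is truncation. In a large game, many actions are close to entering or leaving the equilibrium support. An oscillation of size $\theta$ is truncated on a fraction of about $\theta$ of the actions, so its energy $\theta^2$ should fall at rate $\theta^3$, giving $\theta\approx1/t$. The difficulty is to show that the oscillation cannot avoid those actions. We do this by constructing a second bilinear form, not visible to the algorithm, which acts as a common potential for the two players.

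\section{Definitions}

We write $|x|_1,|x|_2,|x|_\infty$ for the usual norms and $x^+$ for the componentwise positive part. On $\mathbb R^n$ we also use the normalised quantities
\[
\ip{x,y}\defeq x\cdot y/n,\qquad \|x\|\defeq|x|_2/\sqrt n,\qquad \|x\|_1\defeq|x|_1/n .
\]
An event holds with high probability if its probability tends to 1 as $n\to\infty$. Positive constants $c,C$ may change between lines, and depend only on the fixed parameters of the statement being proved. The horizon is $T\defeq\lfloor n^{1/3}/\log n\rfloor$.

\subsection{Random Matrix Games}

Let $A$ be an $n\times n$ matrix of independent standard normal payoffs to Player 1, who chooses the row. In the zero-sum game $\cG(n,f)$, each player has these $n$ actions and $f$ additional \emph{folds}. A fold loses 1 against any of the $n$ ordinary actions, and ties against a fold.

Almost surely, $\cG(n,0)$ has a unique equilibrium $(\sigma_1^*,\sigma_2^*)$, the two supports have the same size $\rho n$, and every unused action is strictly suboptimal (see, e.g.,~\cite{jonasson}). Let $v$ be the value. When $|v|<1$, adding folds changes neither the value nor the equilibrium.

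Given a profile $\sigma$, a player's \emph{gain vector} lists how much each action earns against the opponent's strategy in excess of that player's equilibrium value, truncated at zero. The exploitability $\expl(\sigma)$ is the sum of the $|\cdot|_\infty$ norms of the two gain vectors. We write $\expl_2(\sigma)\ge\expl(\sigma)$ for the sum of their $|\cdot|_2$ norms.

\subsection{CFR$^+$}

In a matrix game, CFR$^+$ stores one vector $q_p^t\ge0$ for each player $p$. It plays $\sigma_p^t\defeq q_p^t/|q_p^t|_1$, or the uniform strategy if $q_p^t=0$. For a payoff matrix $A$, the updates are
\begin{align*}
q_1^{t+1}&\defeq\bigl(q_1^t+A\sigma_2^t-(\sigma_1^t\cdot A\sigma_2^t)\one\bigr)^+,\\
q_2^{t+1}&\defeq\bigl(q_2^t-A^\top\sigma_1^{t+1}+(\sigma_1^{t+1}\cdot A\sigma_2^t)\one\bigr)^+ .
\end{align*}
The standard initialisation is $q_p^0=0$. As in~\cite{burch}, the output is
\[
\bar\sigma^t\defeq\frac{2}{t^2+t}\Bigl(\sum_{i=1}^t i\sigma_1^i,\ \sum_{i=1}^{t}i\sigma_2^{i-1}\Bigr).
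\]

\subsection{Rescaled Updates}

Each player has their own copy of $\mathbb R^n$, indexed by ordinary actions. Let $\cA$ act as $(A-v\one\one^\top)/\sqrt n$ on Player 2 vectors, and as its negative transpose on Player 1 vectors. Then $\ip{x,\cA y}=-\ip{y,\cA x}$. We interleave the players by setting
\[
Q_{2t-1}\defeq\sqrt n\,q_1^t,\quad Q_{2t}\defeq\sqrt n\,q_2^t,\quad N_k\defeq\|Q_k\|,\quad S_k\defeq\|Q_k\|_1,\quad z_k\defeq Q_k/S_k .
\]
With $w_k\defeq\ip{z_{k-1},\cA z_k}$ and $g_k\defeq\cA z_k-w_k\one$, both updates become
\begin{equation}\label{eq:update}
Q_{k+1}=(Q_{k-1}+g_k)^+ .
\end{equation}
When there are folds, we take $Q_1,Q_2$ from the first iteration and define later terms by Equation~\ref{eq:update}. The proof of Theorem~\ref{thm:main} checks that this agrees with CFR$^+$. We write $\Delta_k\defeq Q_{k+1}-Q_{k-1}=g_k+\lambda_k$, where $\lambda_k\ge0$ is the amount truncated.

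For each player, let $e$ be the equilibrium strategy scaled so that $\|e\|=1$, and let $\nu\defeq1/\ip{e,\one}$. Let $\Pi$ and $\Pi^c$ be the coordinate projections on the support of $e$ and on its complement. The \emph{slack} is $s\defeq-\cA e'\ge0$, where $e'$ is the opponent's equilibrium vector, and it satisfies $\Pi s=0$. Context determines which player these symbols refer to, and $\nu_k$ belongs to the owner of $Q_k$. Decompose
\[
Q_k=a_ke+\xi_k=N_k(\alpha_ke+u_k),\qquad \ip{u_k,e}=\ip{\xi_k,e}=0 .
\]
We measure the distance from equilibrium by
\[
\theta_k\defeq\|u_k\|,\qquad d_k\defeq\ip{u_k,s}\ge0,\qquad \Theta_k\defeq\theta_k^2+\theta_{k-1}^2+d_k+d_{k-1}.
\]

\section{Theoretical Results}

The improvement in the updating player's rescaled payoff is $I_k\defeq-w_{k+1}-w_k$. Burch et al.~\cite{burch} showed that $I_k\ge0$, and quantitative forms appear in~\cite{grand,li}. We use the following version.

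\begin{observation}
Under Equation~\ref{eq:update},
\begin{align}
&S_{k+1}I_k=\|\Delta_k\|^2+\ip{Q_{k-1},\lambda_k},\label{eq:improve}\\
&N_{k+1}^2-N_{k-1}^2=\|\Delta_k\|^2+2\ip{Q_{k-1},\lambda_k}\le\|g_k\|^2,\label{eq:norm}\\
&0\le N_{k+1}-N_{k-1}\le 2I_k\le4\|z_{k+1}\|(N_{k+1}-N_{k-1}),\label{eq:compare}\\
&\nu_{k+1}(a_{k+1}-a_{k-1})=\nu_{k+1}\bigl(\|z_k\|d_k+\ip{e,\lambda_k}\bigr)-w_k .\label{eq:overlap}
\end{align}
\end{observation}
\begin{proof}
We have $\ip{Q_{k-1},g_k}=0=\ip{Q_{k+1},\lambda_k}$ and $S_{k+1}I_k=\ip{Q_{k+1},g_k}$. These give the first two lines, which imply the third. The last line is the inner product of $\Delta_k=g_k+\lambda_k$ with $\nu_{k+1}e$.
\end{proof}

Because $w_k+w_{k+1}\le0$, any sum of consecutive $w_k$ is at most $\max_k|w_k|$.

We first establish the properties of a random game that we need. We then use them to show that CFR$^+$ converges quickly near the equilibrium, and that it gets near the equilibrium.

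\subsection{Random Game Properties}

The equilibrium and its slack look like the positive and negative parts of a Gaussian vector. This picture goes back to the statistical mechanics calculation of Berg and Engel~\cite{berg}. We need it at a fine scale, and we need the rest of the matrix to remain nearly Gaussian. Let $\cD$ consist of $v$ and both players' $e$ and $s$. Let $G$ be the compression of $A$ to $e^\perp\times e^\perp$, and let $\zeta$ denote a standard normal variable.

\begin{lemma}\label{lem:equilibrium}
With high probability, $\|\cA\|\le3$, $|v|\le(\log n)/n$, and $\rho=\frac12+o(1)$. For both players, $\nu=\sqrt\pi+o(1)$, $\|s\|\le1$, and
\begin{align}
&\|(e-R\one)^+\|\le1/R,\qquad\|(s-R\one)^+\|\le1/R\qquad\text{for }1\le R\le\log n,\label{eq:tails}\\
&\begin{aligned}
\#\{i:0<e_i\le r\}/n&=(1+o(1))\Pr(0<\sqrt2\,\zeta\le r)+O(n^{-2/5}),\\
\#\{i:0<s_i\le r\}/n&=(1+o(1))\Pr(0<\zeta\le r)+O(n^{-2/5}),
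\end{aligned}\label{eq:counts}
\end{align}
uniformly in $r>0$. Given $\cD$, the law of $G$ has a density $Z$ relative to the standard Gaussian law, and $\E Z^2\le n^2$ under that law.
\end{lemma}
\begin{proof}
The value has mean zero by symmetry, and Cosson and Massouli\'e~\cite{cosson} prove that its standard deviation is $O(1/n)$. This bounds $v$, and the usual Gaussian operator norm estimate then bounds $\|\cA\|$.

Fix supports of size $m$, and let $x,y\in\mathbb R^m$ be the equilibrium strategies scaled to unit Euclidean length. The support block of $A$ is $v\one\one^\top+Y$, where $Yy=0$ and $Y^\top x=0$. Let $Y'$ be the compression of $Y$ to $x^\perp\times y^\perp$. The singular matrices have unit normal $xy^\top$ at $Y$. Also $dY\,y=-Y\,dy$ and $dY^\top x=-Y^\top dx$. Lebesgue measure on the block is therefore
\[
(\one\cdot x)(\one\cdot y)\det(Y')^2\,dv\,dx\,dy\,dY',
\]
where $dx,dy$ are surface measures. Given the block, the entries of $Ay$ and $A^\top x$ outside the supports are independent standard normals. They equal $v(\one\cdot y)-s_i$ and $v(\one\cdot x)+s_j$. The pair is the equilibrium exactly when $x$, $y$, and these slacks are positive. So given $\cD$, the law of $G$ is the Gaussian law reweighted by $\det(Y')^2$.

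Under the Gaussian law, $Y'$ is a standard Gaussian matrix plus a rank one matrix of norm at most $|v|m$. Rotating the latter into a single row shows that $|\det Y'|$ is distributed as $\chi_2\cdots\chi_{m-1}|\zeta+\eta|$. Here the variables are independent, $\chi_j$ has a chi distribution, and $\eta$ is a coordinate of a uniform point on a sphere of radius at most $|v|m$. The kurtosis of $\zeta+\eta$ is at most 3, and $\E\chi_j^4/(\E\chi_j^2)^2=(j+2)/j$. Hence
\[
\E\det(Y')^2\le(m-1)!\,(1+v^2m^2),\qquad \E\det(Y')^4\le n^2\bigl(\E\det(Y')^2\bigr)^2 .
\]
Both bounds are trivial when $m=1$. The second proves the claim about $Z$.

Let $\varphi$ be the standard normal density. By the first bound, the density of $\cD$ is at most
\[
(2\pi)^{1/2-m}\,m!\,(1+v^2m^2)\prod_i\varphi(s_i)\exp(|v|\sqrt n\,s_i),
\]
with the product over both players' unused actions. Compare this with a reference law where each player independently draws a standard Gaussian vector $\gamma$, and sets $e=\gamma^+/\|\gamma^+\|$ and $s=(-\gamma)^+$. On the same supports, its density is $\Gamma(m/2)^2(4\pi^m)^{-1}\prod_i\varphi(s_i)$. When $|v|\le(\log n)/n$ and $\|s\|\le3$, Stirling's formula bounds the ratio by $n^{C}\exp(6\sqrt n\log n)$.

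Under the reference law, the remaining claims fail with probability at most $\exp(-n^{0.55})$. For Equation~\ref{eq:counts} and $\rho$, apply Chernoff bounds with relative error $1/\log n$, using a geometric grid of $r\ge n^{-2/5}$. For the norms, apply Gaussian concentration to $n^{-1/2}$-Lipschitz functions, using $(x-R)^+\le (x^+)^2/(4R)$ to bound the means in Equation~\ref{eq:tails}. The failure probability is still $o(1)$ after multiplying by the density ratio.
\end{proof}

Next we split $\cA$ as $U-U^*$ on the vectors that the algorithm visits, where every vector in the range of $U$ looks Gaussian. The construction uses Gaussian conditioning, as in the analysis of message passing algorithms~\cite{bolthausen,reeves}. The common potential will be the symmetric form $U+U^*$.

\begin{lemma}\label{lem:split}
Let $\varepsilon\defeq Cn^{-1/3}$ for a large absolute constant $C$, so that $\varepsilon T\to0$. With high probability, each player has a subspace $E\subseteq e^\perp$ containing their $u_k$ for $1\le k\le2T+1$, and a linear map $U$ from $E$ to the opponent's $\mathbb R^n$, such that for all unit vectors $u,u'\in E$,
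\begin{align}
&\|\cA u-\ip{u,s}e-Uu+U^*u\|\le\varepsilon,\qquad\|Uu\|\le2,\label{eq:split}\\
&|\ip{\Pi Uu,Uu'}-\rho\ip{u,u'}|+|\ip{Uu,e}|+|\ip{Uu,\Pi\one}|\le\varepsilon,\label{eq:isometry}\\
&\bigl|\,\|P(Uu-y)^+\|-(\E\|P(\gamma-y)^+\|^2)^{1/2}\bigr|\le\varepsilon .\label{eq:gaussian}
\end{align}
Here $U^*$ is the adjoint of the opponent's map, $\gamma$ is a standard Gaussian vector, $P\in\{\Pi,\Pi^c\}$, and $y$ is any combination of $e,s,\one$ with coefficients in $[-n,n]$.

Each $E$ also contains vectors $e_0,\dots,e_T$. The first is $e_0\defeq\ell/\|\ell\|$, where $\ell\defeq\Pi\one-e/\nu$. The vector $e_{j+1}$ is the projection on $e^\perp$ of $\rho^{-1/2}\Pi Ue_j$, using the opponent's $e_j$.
\end{lemma}
\begin{proof}
Condition on a value of $\cD$ satisfying Lemma~\ref{lem:equilibrium}, and first suppose $G$ is standard Gaussian. Let $\tilde G$ act as $G$ on Player 2 vectors and as $-G^\top$ on Player 1 vectors. For $u\perp e$, the component of $\cA u$ along $e$ is $\ip{u,s}e$. The remainder is $\tilde Gu/\sqrt n$ plus a known term of norm at most $|v|\sqrt n\|u\|$. So each update takes one query to $\tilde G$.

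Make these queries, and also query each $e_j$. After orthogonalising and padding, we have $K=\Theta(T)$ adaptive queries $\phi_1,\dots,\phi_K$ that alternate between the players. Each player's queries are Euclidean orthonormal, and $E$ is their span.

Given the past, the component of $\tilde G\phi_k$ orthogonal to $e$ and to the opponent's earlier queries is standard Gaussian. Complete it with independent normals in the missing directions, to get a vector $\gamma_k$. Then $\gamma_1,\dots,\gamma_K$ are independent standard Gaussian vectors. Define $U\phi_k\defeq\gamma_k/\sqrt n$. This determines $e_{j+1}$ as soon as $e_j$ has been queried.

For an earlier opponent query $\phi_j$, skew symmetry gives $\phi_j\cdot\tilde G\phi_k=-\gamma_j\cdot\phi_k$. With sums over opponent queries, it follows that
\[
\sqrt n(U-U^*)\phi_k-\tilde G\phi_k=\sum_{j<k}(\phi_j\cdot\gamma_k)\phi_j-\sum_{j>k}(\phi_k\cdot\gamma_j)\phi_j+\ip{e,\gamma_k}e .
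\]
In orthonormal coordinates, this error is made from the independent completing normals and their negative transpose. Its operator norm is $O(\sqrt K)$, except with probability $\exp(-cK)$. This and the usual covariance bounds for $K$ Gaussian vectors give Equations~\ref{eq:split} and~\ref{eq:isometry}.

For Equation~\ref{eq:gaussian}, write $Uu=\sum_kc_k\gamma_k$ with $|c|_2=1$. For fixed $c$ and $y$, the norm is an $n^{-1/2}$-Lipschitz function of a standard Gaussian vector. It is within $\varepsilon/2$ of its root mean square, except with probability $2\exp(-n\varepsilon^2/16)$. A union bound over a net of $n^{O(T)}$ pairs $(c,y)$ proves the claim.

The total failure probability is $O(\exp(-cT))$. Under the true law of $G$, Cauchy--Schwarz and $\E Z^2\le n^2$ bound it by $O(n\exp(-cT/2))=o(1)$.
\end{proof}

From now on we assume the conclusions of both lemmas, and that $n$ is large. In Corollary~\ref{cor:layer}, Lemma~\ref{lem:loss}, and Theorem~\ref{thm:local}, $o(1)$ tends to zero as $n\to\infty$ and the distances $\theta$ involved tend to zero. The corollary measures how much of an oscillation is truncated.

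\begin{corollary}\label{cor:layer}
For $u\in E$ with $\|u\|=\theta$, and $x$ in a fixed compact subset of $(0,\infty)$,
\[
\|\Pi(Uu-xe)^+\|^2=\frac{(1+o(1))\theta^3}{3\pi\sqrt2\,x}+O(T^{-3}),\qquad
\|\Pi^c(Uu-xs)^+\|^2=\frac{(1+o(1))\theta^3}{3\pi x}+O(T^{-3}).
\]
Both quantities are also $o(\theta^2)$. For unit $u\in E$ and $1\le R\le n$,
\begin{equation}\label{eq:utails}
\|(|Uu|-R\one)^+\|\le C\exp(-R)+C\varepsilon .
\end{equation}
\end{corollary}
\begin{proof}
Let $\theta\ge1/T$, and let $F(r)$ be the first fraction in Equation~\ref{eq:counts}. For $a=x/\theta$,
\[
\E\|\Pi(\gamma-ae)^+\|^2=\int_0^\infty 2F(r/a)\,\E(\zeta-r)^+dr
=\frac{1+o(1)}{2\sqrt\pi\,a}\cdot\frac{\E(\zeta^+)^3}{3}=\frac{1+o(1)}{3\pi\sqrt2\,a},
\]
using $n^{-2/5}=o(\theta)$. Apply Equation~\ref{eq:gaussian} to $u/\theta$, noting that $\varepsilon^2=o(\theta)$. The calculation for $s$ is the same. Smaller $\theta$ is covered because each left side, divided by $\theta^2$, is non-decreasing along a ray. Equation~\ref{eq:utails} follows from Equation~\ref{eq:gaussian} with $y=R\one$.
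\end{proof}

Let $h_k\defeq Uu_k$, $b_k\defeq U^*u_k$, $l_k\defeq\lambda_k/\|z_k\|$, and $\omega_k\defeq w_k/\|z_k\|$. By Equation~\ref{eq:split},
\begin{equation}\label{eq:step}
\Delta_k=\|z_k\|\,(h_k-b_k-\alpha_ks+2r_k-\omega_k\one+l_k),\qquad\|r_k\|\le\varepsilon\theta_k+d_k .
\end{equation}
Let $\delta_k\defeq\|u_k-\Pi Ub_k/\rho\|\le C\theta_k$, which measures the part of $u_k$ that is not Gaussian on the support. We drop the index $k$ when it is clear. Expanding the square, with $\ip{u,Ub}=\|b\|^2$ and Equation~\ref{eq:isometry}, gives
\begin{equation}\label{eq:delta}
\rho\theta^2-\|b\|^2=\rho\delta^2-2\ip{\Pi^cu,Ub}+O(\varepsilon\theta^2).
\end{equation}
The next inequality is the source of the $\theta^3$ loss of energy.

\begin{lemma}\label{lem:loss}
Fix $\mu>1/\sqrt2$, and let
\[
D_k\defeq\|h-\alpha s+r-\omega\one+l\|^2-\|b-r\|^2+2\mu(\ip{e,l}+d).
\]
If $\theta$ is small enough, then $D_k\ge c(\theta^3+\delta^2)-C(\theta\|r\|+\|r\|^2+\omega^2+T^{-3})$.
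\end{lemma}
\begin{proof}
The function $\Psi(y)\defeq\min_{l'\ge0}\bigl(\|y+l'\|^2+2\mu\ip{e,l'}\bigr)$ is convex, with gradient $2\max(y,-\mu e)$. Minimising in each coordinate, and using $\varepsilon\theta^2=o(\theta^3+T^{-3})$,
\begin{align*}
\Psi(h-\alpha s)&=\|\Pi h\|^2-\|\Pi(-h-\mu e)^+\|^2+\|\Pi^c(h-\alpha s)^+\|^2\\
&\ge\rho\theta^2+\Bigl(1-\frac1{\sqrt2\mu}-o(1)\Bigr)\frac{\theta^3}{3\pi}-CT^{-3}&&\text{by Eq.~\ref{eq:isometry}, Corollary~\ref{cor:layer}.}
\end{align*}
Half the gradient at this point is $\Pi h+\Pi(-h-\mu e)^++\Pi^c(h-\alpha s)^+$. Its norm is at most $2\theta$, and its inner product with $\one$ is $O(\theta^{3/2}+T^{-3/2})$. Convexity and Young's inequality give
\begin{equation}\label{eq:half}
\|h-\alpha s+r-\omega\one+l\|^2+2\mu\ip{e,l}\ge\rho\theta^2+c\theta^3-C(\theta\|r\|+\omega^2+T^{-3}).
\end{equation}

Now let $y=Ub/\rho$, so that $\delta^2=\|\Pi(u-y)\|^2+\|\Pi^cu\|^2$. Choose $\eta\in(0,1)$ with $(1-\eta)^2\sqrt2\mu>1$. Since $Q_k\ge0$, we have $u\ge-e$. So $u-y\ge-y-e$ on the support, and $u\ge0$ off it. Therefore
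\begin{align*}
\delta^2-2\ip{\Pi^cu,y-\mu s/\rho}
&\ge\eta\delta^2+(1-\eta)\|\Pi(-y-e)^+\|^2-\frac{\|\Pi^c(y-\mu s/\rho)^+\|^2}{1-\eta}\\
&\ge\eta\delta^2-CT^{-3}\qquad\text{by Corollary~\ref{cor:layer}, applied to }\pm b/\rho .
\end{align*}
By Equation~\ref{eq:delta}, this gives $\rho\theta^2-\|b\|^2+2\mu d\ge c\delta^2-o(\theta^3)-CT^{-3}$. Add Equation~\ref{eq:half}, and use $\|b-r\|^2\le\|b\|^2+4\theta\|r\|+\|r\|^2$.
\end{proof}

\subsection{CFR$^+$ Properties}

We start with convergence near the equilibrium. It will matter that the size of the neighbourhood does not depend on how large the regrets are.

\begin{theorem}\label{thm:local}
For all $B\ge1$ and $c_0>0$, there are $\theta_0,C>0$ with the following property. Let $k_0\ge2$. Suppose $\theta_{k_0-1},\theta_{k_0}\le\theta_0$, and that $N_{k_0-1}$ and $N\defeq N_{k_0}$ are at least $\sqrt{\pi/2}+c_0$ and within a factor $B$ of each other. Then for $k_0<k\le2T$,
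\[
N_k\le CN,\qquad\|z_k\|\le2,\qquad\Theta_k+|w_k|\le\frac{CN^2}{(k-k_0)^2},\qquad\sum_{j=k}^{2T}\delta_j^2\le\frac{CN^3}{(k-k_0)^2}.
\]
\end{theorem}
\begin{proof}
Suppose for now that $\theta_{k-1}$ and $\theta_k$ are small, and that neither player's norm has more than doubled since $k_0$. Expanding $w_k$ gives
\[
w_k=\|z_{k-1}\|\|z_k\|\bigl(\alpha_{k-1}d_k-\alpha_kd_{k-1}+\ip{u_{k-1},\cA u_k}\bigr)=O(\Theta_k).
\]
Comparing Equation~\ref{eq:update} with $(a_{k-1}e-\|z_k\|\alpha_ks)^+=a_{k-1}e$, and using Equation~\ref{eq:compare}, we get
\begin{equation}\label{eq:onestep}
\theta_{k+1}\le C(\theta_{k-1}+\theta_k),\qquad N_{k+1}-N_{k-1}\le C\bar\Theta,\qquad\text{where }\bar\Theta\defeq\Theta_k+\Theta_{k+1}.
\end{equation}

Let $M_j\defeq N_j/\nu_j$ and $R_j\defeq S_j-M_j$. Let $\tau$ be the maximum of $|\ip{u_j,\one}|+\theta_j^2$ over $|j-k|\le1$. For these $j$, we have $R_j=O(N\tau)$ and $\|z_j\|=\nu_j+O(\tau)$. Set $X_j\defeq\theta_j^3+d_j+\delta_j^2$. Call a term \emph{minor} if it is
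\[
o\bigl(X_{k-1}+X_k+X_{k+1}+\ip{e,l_k}+\ip{Q_{k-1},\lambda_k}\bigr)+O(T^{-3}),
\]
uniformly in $N$. The terms $\bar\Theta^2$, $\varepsilon\bar\Theta$, and $\bar\Theta^{1/2}\|r_k\|$ are minor. So is $\tau\bar\Theta$, because $|\ip{u_j,\one}|\le\delta_j+C\varepsilon\theta_j$ and $\delta\theta^2\le\theta^{1/2}(\delta^2+\theta^3)$.

\medskip\noindent\emph{1. The potential.}
Choose $1/\sqrt2<\mu<\mu'<1/\sqrt2+c_0/2$, and define weights
\[
\beta\defeq\frac{1}{\mu'\max(M_k,M_{k-1})},\qquad\chi\defeq\frac{1}{M_kM_{k-1}}.
\]
Both $M_k$ and $M_{k-1}$ are at least $1/\sqrt2+c_0/2$, so $\chi\le(1-c)\beta$. With $F_{i,j}\defeq\ip{\xi_i,U\xi_j}-a_j\ip{\xi_i,s}$, let
\[
L_k\defeq\frac{\|\xi_k\|^2}{M_k}+\frac{\|\xi_{k-1}\|^2}{M_{k-1}}-(\beta+\chi)F_{k,k-1}-(\beta-\chi)F_{k-1,k}+\beta w_k(M_kR_{k-1}-M_{k-1}R_k).
\]
The terms without $\beta$ adapt the conserved energy of alternating gradient steps~\cite{bailey}. The terms $\beta F$ are the common potential, which plays the role of a Morawetz multiplier for a wave equation~\cite{morawetz}. The last term corrects for normalising the strategies.

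For $\{i,j\}=\{k-1,k\}$, Equation~\ref{eq:isometry} and Corollary~\ref{cor:layer} give
\[
\ip{u_i,Uu_j}\le\theta_i\|\Pi Uu_j\|+\theta_i\|\Pi^c(Uu_j-s/2)^+\|+d_i/2\le(1/\sqrt2+o(1))\theta_i\theta_j+d_i/2 .
\]
So the two $F$ terms of $L_k$ total at least $cN(d_k+d_{k-1})-(\sqrt2+o(1))\beta\|\xi_k\|\|\xi_{k-1}\|$. The first two terms total at least $2\mu'\beta\|\xi_k\|\|\xi_{k-1}\|$, and $2\mu'>\sqrt2$. The last term is $o(N\Theta_k)$. Hence
\begin{equation}\label{eq:size}
cN\Theta_k\le L_k\le CN\Theta_k .
\end{equation}

\noindent\emph{2. One update.}
In $L_{k+1}$, replace $M_{k+1}$ by $M_{k-1}$ everywhere except inside $R_{k+1}$. By Equation~\ref{eq:onestep}, this changes terms of size $O(N\bar\Theta)$ by a relative amount $O(\bar\Theta/N)$, which is minor. After the replacement, $L_{k+1}-L_k=Y_1+Y_2+Y_3$, where
\begin{align*}
Y_1&=\frac{\ip{\xi_{k+1}+\xi_{k-1},\Delta}}{M_{k-1}}-\chi N_k\bigl(\ip{\xi_{k+1}+\xi_{k-1},h-b-\alpha s}+(a_{k+1}+a_{k-1})d\bigr),\\
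Y_2&=-\beta N_k\bigl(\ip{\Delta,h+b-\alpha s}-(a_{k+1}-a_{k-1})(\ip{e,h}+d)\bigr),\\
Y_3&=\beta M_kw_k(R_{k+1}-R_{k-1})+\beta I_k(M_kR_{k+1}-M_{k-1}R_k).
\end{align*}

Substitute Equation~\ref{eq:step} in $Y_1$. Since $\chi N_k=\nu_k/M_{k-1}$, the terms with $h-b-\alpha s$ cancel up to $O(\tau\bar\Theta)$. The terms with $r$ and $\omega\one$ are minor. We also have
\[
\ip{\xi_{k+1}+\xi_{k-1},\lambda}=\ip{Q_{k-1},\lambda}-(a_{k+1}+a_{k-1})\ip{e,\lambda},
\]
and $(a_{k+1}+a_{k-1})/M_{k-1}=2\sqrt\pi+o(1)$. Therefore
\[
Y_1=\chi M_k\ip{Q_{k-1},\lambda}-2\pi(\ip{e,l}+d)+\text{minor}.
\]

In $Y_2$, the product with $a_{k+1}-a_{k-1}$ is minor by Equation~\ref{eq:overlap}. Put $H=h-\alpha s+r-\omega\one+l$. Then
\[
\Delta=\|z_k\|\bigl(H-(b-r)\bigr),\qquad h+b-\alpha s=H+(b-r)-l+\omega\one .
\]
Using $\ip{\Delta,l}=-\ip{Q_{k-1},l}$, and writing $m=\beta N_k\|z_k\|$, we get
\[
Y_2=-m(\|H\|^2-\|b-r\|^2)-\beta S_k\ip{Q_{k-1},\lambda}-\beta S_kw_k(S_{k+1}-S_{k-1})+\text{minor}.
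\]
The third term here and the first term of $Y_3$ add up to
\[
-\beta w_k\bigl(R_k(S_{k+1}-S_{k-1})+M_k(M_{k+1}-M_{k-1})\bigr).
\]
This is $O(\tau\bar\Theta+\bar\Theta^2)$, because $|S_{k+1}-S_{k-1}|\le\|g_k\|\le C$. By Equation~\ref{eq:improve}, the second term of $Y_3$ is at most $C\tau(\|\Delta\|^2+\ip{Q_{k-1},\lambda})$. Since $\|\Delta\|^2\le C(D_k+2\|b-r\|^2)$, it is at most $C\tau D_k$ plus a minor term.

We have $c\le m\le\pi/\mu'+o(1)$, so $2\mu m\le2\pi-c$. Also $\beta S_k-\chi M_k\ge c$. Adding the three parts,
\begin{align*}
L_{k+1}-L_k&\le-(m-C\tau)D_k-c\bigl(\ip{e,l}+d+\ip{Q_{k-1},\lambda}\bigr)+\text{minor}\\
&\le-c_1X_k+o(X_{k-1}+X_{k+1})+CT^{-3}&&\text{by Lemma~\ref{lem:loss},}
\end{align*}
for a constant $c_1>0$.

\medskip\noindent\emph{3. Many updates.}
Take $c_1$ small enough that $\tilde L_k\defeq L_k+c_1(X_{k-1}-X_k)/3$ also satisfies Equation~\ref{eq:size}. Then
\begin{equation}\label{eq:descent}
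\tilde L_{k+1}\le\tilde L_k-c(X_{k-1}+X_k+X_{k+1})+CT^{-3}.
\end{equation}
So $x_k\defeq\tilde L_k/N$ satisfies $x_{k+1}\le x_k-(cx_k^{3/2}-CT^{-3})/N$. While $x_k$ exceeds a large multiple of $T^{-2}$, the quantity $x_k^{-1/2}$ grows by at least $c/N$ per step. After that, $x_k$ stays $O(T^{-2})$. Since $\Theta_{k_0}\le4\theta_0$,
\[
\Theta_k\le C\bigl(\theta_0^{-1/2}+(k-k_0)/N\bigr)^{-2}+CT^{-2}.
\]
These bounds sum to at most $CN\sqrt{\theta_0}+C/T$. For small $\theta_0$, Equation~\ref{eq:onestep} now shows by induction that the distances stay small and the norms never double. This justifies the opening assumption. Summing Equation~\ref{eq:descent} from $k$ to $2T$ bounds $\sum_j\delta_j^2$.
\end{proof}

We next show that CFR$^+$ reaches this neighbourhood, provided its strategies stay spread out for long enough. Far from the equilibrium, the term $\omega\one$ in Equation~\ref{eq:step} is not small. We use the vectors $e_j$ to cancel its effect on the potential.

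\begin{theorem}\label{thm:global}
For all $B\ge1$ and $\theta_0>0$, there is a $\Lambda$ with the following property. Let $N\ge1$, and let $W\subseteq[2,2T]$ be an interval of at least $\Lambda N$ indices on which $\|z_k\|\le B$ and $N/B\le N_k\le N$. Then $\theta_k\le\theta_0$ for two consecutive indices in $W$.
\end{theorem}
\begin{proof}
Call a bounded sequence \emph{negligible} if the mean of its absolute value over $W$ tends to zero as $\Lambda,n\to\infty$, uniformly under the hypotheses. Write $\approx$ and $\gtrsim$ for relations that hold up to a negligible term. We may discard $O(N)$ indices at the ends of $W$, and then all vectors in Equation~\ref{eq:step} have bounded norm. It is enough to show that $\theta_k$ is negligible. Let $y_k\defeq\Delta_k/\|z_k\|$.

\medskip\noindent\emph{1. The dynamics stay near the support.}
Sum Equation~\ref{eq:overlap} over $W$, using $\sum_k w_k\le C$. This gives $\sum_k(d_k+\ip{e,l_k})\le CN$, so $d$, $\ip{e,l}$, and $\|r\|$ are negligible. For fixed $\eta>0$, Equation~\ref{eq:counts} gives
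\[
\|\Pi l\|_1\le\ip{e,l}/\eta+C\sqrt\eta,\qquad\|\Pi^cu\|_1\le d/\eta+C\sqrt\eta .
\]
So both norms are negligible. By Equations~\ref{eq:tails} and~\ref{eq:utails}, the inner products of $\Pi l$ and $\Pi^cu$ with $e$, $\one$, or $Uu'$, for any bounded $u'\in E$, are negligible too.

We claim that $\|\Pi^cy\|_1$ is negligible. Let $j=\lceil\eta N\rceil$. We have $\|g_{k+2}-g_k\|\le C/N$ and $Q_{k+2j-1}\ge(\sum_{i<j}g_{k+2i})^+$. Since $\Delta_k^+=g_k^+$,
\[
\|\Pi^c\Delta_k^+\|_1\le\|\Pi^cu_{k+2j-1}\|_1/\eta+C\eta .
\]
So the positive parts are negligible. Because $Q_k\ge0$, the total of the negative parts exceeds the total of the positive parts by at most $2N$. This proves the claim.

\medskip\noindent\emph{2. The common potential.}
Put $b'=b-2r$ and $p=\alpha s+\omega\one$, so that $y=h-b'-p+l$. On a support coordinate with $l>0$, we have $y\le0$, and so $b'\ge h-\omega$. On every support coordinate, it follows that
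\[
y(h+b')\ge h^2-b'^2-\omega(h+b')+l(2h-\omega).
\]
On any coordinate, $y$ is $h-b'-p$ times a factor in $[0,1]$. Hence
\[
y(h+b')\ge-b'^2-|p||h+b'| .
\]
Off the support, use this bound where $|y|>\eta$, and the bound $-\eta|h+b'|$ elsewhere. The first set is a negligible fraction of the coordinates, so the norm of $p$ on it is negligible by Equation~\ref{eq:tails}. Summing over coordinates and letting $\eta\to0$,
\begin{align}
\ip{y,h+b}&\gtrsim\rho\theta^2-\|b\|^2-\omega\ip{\Pi\one,b}&&\text{by Eq.~\ref{eq:isometry}}\nonumber\\
&\approx\rho\delta^2-\omega\ip{\ell,b}&&\text{by Eq.~\ref{eq:delta}.}\label{eq:full}
\end{align}

\noindent\emph{3. Cancelling the last term.}
Write $x^j\defeq\ip{x,e_j}$ and $x^{-1}\defeq0$. Note that $\|\ell\|^2=\frac12-\frac1\pi+o(1)$. By Equation~\ref{eq:isometry}, any fixed initial segment of a player's $e_j$ is orthonormal up to $o(1)$. For fixed $j$, that equation and Step 1 give $h^j\approx\sqrt\rho\,u^{j-1}$ and $b^j\approx\sqrt\rho\,u^{j+1}$. Each $e_j$ vanishes off the support, so
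\[
y^0\approx-\sqrt\rho\,u^1-\omega\|\ell\|,\qquad y^j\approx\sqrt\rho\,(u^{j-1}-u^{j+1})\quad\text{for }j\ge1 .
\]
For the symmetric form $\Phi_J(x,x')\defeq\sqrt\rho\sum_{j=0}^{J-1}(x^{j+1}x'^j+x^jx'^{j+1})$, this gives
\begin{equation}\label{eq:chain}
\Phi_J(y,u)\approx\rho\bigl((u^0)^2-(u^J)^2-u^{J-1}u^{J+1}\bigr)-\omega\ip{\ell,b}.
\end{equation}

For any bounded symmetric bilinear form $\Phi$, alternating updates give
\[
\Phi(\xi_{k+1},\xi_k)-\Phi(\xi_k,\xi_{k-1})=N_k\|z_k\|\,\Phi(y_k-\ip{y_k,e}e,\,u_k),
\]
and the left sides sum to $O(N^2)$. Apply this to $\Phi(x,x')=\ip{x,Ux'}+\ip{x',Ux}-\Phi_J(x,x')$. The mean of $\ip{y,h+b}-\Phi_J(y,u)$, with weights $N_k\|z_k\|/N\in[1/B,B]$, therefore tends to zero.

Subtract Equation~\ref{eq:chain} from Equation~\ref{eq:full}. The weighted mean of
\[
\|u-\Pi Ub/\rho-u^0e_0\|^2\approx\delta^2-(u^0)^2
\]
is at most that of $|u^{J-1}u^{J+1}|$, plus a vanishing term. For any fixed $J_0$, Bessel's inequality provides a $J\le J_0$ for which the latter mean is at most $C/J_0$. Since $J_0$ is arbitrary, $\|u-\Pi Ub/\rho-u^0e_0\|$ is negligible.

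\medskip\noindent\emph{4. Non-negativity.}
Because $\alpha e+u\ge0$, the negative part of $\alpha e+u^0e_0+\Pi Ub/\rho$ has negligible norm. The first two terms are bounded by a constant on a constant fraction of the support. So whenever $\|b\|\ge\eta$, Equation~\ref{eq:gaussian} bounds that norm below by a positive constant depending on $\eta$. Hence $\|b\|$ is negligible.

Now the negative part of $\alpha e+u^0e_0$ has negligible norm. For every small $\eta$, a positive fraction of coordinates have $0<e_i\le\eta$, and $e_0\ge1$ on them. So the negative part of $u^0$ is negligible. Finally, $y^1\approx h^1-b^1\approx\sqrt\rho\,u^0$, while $\sum_k\|z_k\|y_k^1=\sum_k\ip{\Delta_k,e_1}=O(N)$. So $u^0$ is negligible, and therefore $\theta$ is negligible.
\end{proof}

The norm threshold in Theorem~\ref{thm:local} is passed after two iterations of standard CFR$^+$.

\begin{lemma}\label{lem:start}
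There is an absolute constant $c_0>0$ such that, in $\cG(n,0)$ with $q_p^0=0$, with high probability $N_k\ge\sqrt{\pi/2}+c_0$ for all $k\ge3$.
\end{lemma}
\begin{proof}
Apply the construction in Lemma~\ref{lem:split} to $A$ itself, without conditioning, using the queries $z_0=\one,z_1,z_2,z_3$. By the law of large numbers, up to errors of norm $o(1)$,
\[
Q_1=\gamma_1^+,\quad Q_2=\sqrt\pi\,\gamma_2^+,\quad\cA z_2=\gamma_1+\sqrt{\pi-1}\,\gamma_3-\sqrt\pi\,\gamma_1^+,\quad w_2=-(\sqrt\pi-1)\sqrt{\pi/2}.
\]
So $N_2^2\to\pi/2$. Each coordinate of $Q_1+g_2$ is $\sqrt{\pi-1}\,\zeta$ plus an independent variable with mean $(\sqrt\pi-1)(\sqrt{\pi/2}-1/\sqrt{2\pi})>0.65$. By Jensen's inequality, the limit of $N_3^2$ is at least
\[
\E\bigl((0.65+\sqrt{\pi-1}\,\zeta)^+\bigr)^2\ge\frac{\pi-1}2+1.3\sqrt{\frac{\pi-1}{2\pi}}>1.8>\frac\pi2 .
\]
In the limit, $z_3$ depends on $\gamma_3$, so it is not proportional to $z_1$. Thus $g_3$ is a function of $\gamma_2$ plus a non-zero multiple of $\gamma_4$. Equation~\ref{eq:norm} gives $N_4^2-N_2^2\ge\|g_3^+\|^2\ge c$, and shows that neither player's norm decreases afterwards.
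\end{proof}

We can now give the bounds for CFR$^+$.

\begin{theorem}\label{thm:main}
There are an absolute constant $\kappa_0$ and a function $t_0(B)$ with the following property. Fix $\kappa\ge\kappa_0$ or $B\ge1$, and run CFR$^+$ in one of three settings:
\begin{enumerate}
\item[(a)] the game $\cG(n,\lceil\kappa\sqrt n\rceil)$, with the standard initialisation $q_p^0=0$;
\item[(b)] the game $\cG(n,0)$, with $q_p^0=\kappa\one/\sqrt n$;
\item[(c)] the game $\cG(n,0)$, with $q_p^0=0$, on the event that $|\sigma_p^t|_2\le B/\sqrt n$ for both players and all $t\le t_0(B)$.
\end{enumerate}
Outside an event of probability $o(1)$, for both players and all $1\le t\le n^{1/3}/\log n$,
\begin{gather*}
|q_p^t|_2\le C,\qquad|\sigma_p^t-\sigma_p^*|_1\le\frac Ct,\qquad\expl_2(\sigma^t)\le\frac Ct,\\
\expl(\bar\sigma^t)\le\frac C{t^2},\qquad\expl_2(\bar\sigma^t)\le\frac{C\log(2t)}{t^2},
\end{gather*}
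where $C$ depends only on $\kappa$ or $B$.
\end{theorem}
\begin{proof}
We first show that Theorem~\ref{thm:local} applies at a bounded index $k_0$, with $N_k$ and $\|z_k\|$ bounded up to that index.

\medskip\noindent\emph{Settings (a) and (b).}
In this part, constants do not depend on $\kappa$. In (a), the initial strategies fold with probability $(\kappa+o(1))/\sqrt n$. In each player's first update, this adds the same amount to the regret of every ordinary action, and every fold has negative regret. The other contributions have rescaled norm at most $C$, because $\|\cA\|\le3$. So in both settings, $\|Q_j-\kappa\one\|\le C$ for $j=1,2$.

Take $B=600$ and $c_0=1$. Let $\theta_0$ and $\Lambda$ come from Theorems~\ref{thm:local} and~\ref{thm:global}. We show by induction that, for large $\kappa$ and $k\le3\Lambda\kappa$,
\[
\|z_k\|\le600,\qquad 0.1\kappa\le N_k\le1.01\kappa .
\]
Suppose this holds up to $k$. Equation~\ref{eq:norm} gives $N_{k+1}^2\le(\kappa+C)^2+Ck\le(1.01\kappa)^2$. Summing Equation~\ref{eq:overlap} gives
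\[
\nu_{k+1}a_{k+1}+\nu_ka_k\ge2\kappa-C .
\]
Since $\nu\le1.78$ and $a_k\le1.01\kappa$, we get $\nu_{k+1}a_{k+1}\ge0.19\kappa$. Hence $N_{k+1}\ge0.1\kappa$ and $\alpha_{k+1}\ge0.1$. By Equation~\ref{eq:tails}, $\alpha_{k+1}\le40/\|z_{k+1}\|+1/40$, so $\|z_{k+1}\|\le600$. This completes the induction, and Theorem~\ref{thm:global} supplies $k_0\le3\Lambda\kappa$.

By Theorem~\ref{thm:local}, $w_k$ then stays bounded through the horizon. Every later fold regret is at most $-1+|v|+|w_k|/\sqrt n<0$. So in (a) the folds are never played again, and Equation~\ref{eq:update} agrees with CFR$^+$.

\medskip\noindent\emph{Setting (c).}
While $\|z_k\|\le B$, both $w_k$ and $\|g_k\|$ are bounded, so $N_k\le C\sqrt k$. Because $I_k-I_{k+1}=w_{k+2}-w_k$, the players' total improvements differ by at most $C$. By Equation~\ref{eq:compare} and Lemma~\ref{lem:start}, their norms are within a constant factor for $k\ge3$.

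The larger norm is $O(\sqrt k)$, so it cannot double on too many successive intervals $[k,2k]$. For any $\Lambda$, there is therefore such an interval, with $k$ bounded in terms of $B$ and $\Lambda$, where the larger norm at most doubles and $k$ is at least $\Lambda$ times its final value. Choose $t_0(B)$ large enough to include this interval. Theorem~\ref{thm:global} supplies $k_0$, and Lemma~\ref{lem:start} supplies the norm threshold.

\medskip\noindent\emph{The rates.}
Constants may now depend on $\kappa$ or $B$. Theorem~\ref{thm:local} gives, for $2\le k\le2T$,
\begin{equation}\label{eq:rates}
N_k+\|z_k\|\le C,\qquad\theta_k\le C/k,\qquad|w_k|\le C/k^2,\qquad\sum_{j=k}^{2T}\delta_j^2\le C/k^2 .
\end{equation}
It follows that $\|z_k-\nu_ke\|\le C/k$. With $\|\cA\|\le3$, this proves the first three bounds. Equation~\ref{eq:compare} gives $N_{k+1}-N_{k-1}\le C/k^2$, and so
\begin{equation}\label{eq:cauchy}
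|q_p^t-q_p^i|_2\le C/i\qquad\text{for }1\le i\le t\le T .
\end{equation}

Consider Player $p$'s gain vector against the opponent's weighted average. The first strategy in that average has weight $O(1/t^2)$, and its gain vector has Euclidean norm $O(1)$. Folds gain nothing against the remaining strategies. In Player $p$'s $i$th update, with $i\ge2$, the payoffs of ordinary actions minus the value are at most
\[
q_p^i-q_p^{i-1}+w_{2i+p-3}\one/\sqrt n .
\]
With weights $i$, the last terms total $O(\log(2t))$ in $|\cdot|_2$, and $O(1)$ in $|\cdot|_\infty$. The other terms total
\begin{equation}\label{eq:abel}
\sum_{i=2}^ti(q_p^i-q_p^{i-1})=(q_p^t-q_p^1)+\sum_{i=1}^{t-1}(q_p^t-q_p^i).
\end{equation}
By Equation~\ref{eq:cauchy}, this has Euclidean norm $O(\log(2t))$. Dividing by $(t^2+t)/2$ proves the bound on $\expl_2(\bar\sigma^t)$.

For the maximum norm, use $|x|_\infty/\sqrt n\le\|(|x|-R\one)^+\|+R/\sqrt n$ with $R=\log n$. Equations~\ref{eq:tails} and~\ref{eq:utails} show that $|e|_\infty$, and $|Uu|_\infty$ for unit $u\in E$, are $O(\sqrt n/\log n)$. By the definition of $\delta$,
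\[
|q_p^t-q_p^i|_\infty\le C\Bigl(\delta_{2t+p-2}+\delta_{2i+p-2}+\frac1{i\log n}\Bigr).
\]
Equation~\ref{eq:rates} gives $k\delta_k\le C$. By Cauchy--Schwarz on dyadic blocks, it also gives $\sum_k\delta_k\le C$. So Equation~\ref{eq:abel} is $O(1)$ in $|\cdot|_\infty$, and $\expl(\bar\sigma^t)\le C/t^2$.
\end{proof}

To put these bounds in scale, uniform play in $\cG(n,0)$ has $\expl_2$ of order 1, and is at $|\cdot|_1$ distance of order 1 from the equilibrium. The bounds on these quantities are therefore informative after a constant number of iterations. Uniform play has exploitability of order $\sqrt{(\log n)/n}$, so the bound $C/t^2$ improves on it from about $t=n^{1/4}$, and reaches $O(n^{-2/3}\log^2n)$ at the horizon. The bound of Burch et al.\ is of order $\sqrt{n/t}$ times the payoff range, and is trivial throughout this period.

\section{Conclusions}

On large random games, CFR$^+$ has bounded regret, a current strategy that converges at rate $1/t$, and an output that converges at rate $1/t^2$, without using predictions. Each of its three changes to CFR has a role in the proof. Truncation removes energy at actions near the edge of the support. Alternating updates make the bilinear terms telescope, and their improvement property controls the dynamics far from equilibrium. Linear weights turn $1/t$ convergence of the stored regrets into $1/t^2$ convergence of the average. The need for many nearly marginal actions is consistent with the slow convergence observed in small games.

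The result has limits. For the standard initialisation on the plain Gaussian game, we did not prove the hypothesis in setting (c), that the early strategies stay spread out. The horizon $n^{1/3}/\log n$ comes from the error in Lemma~\ref{lem:split}, and we claim nothing beyond it. We also prove no lower bounds, for CFR$^+$ or for simultaneous updates. Extending the argument to extensive form games will need a potential that allows a different regret scale at every information set.

\end{document}
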